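\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{X}{X}[section]
\theoremstyle{plain}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{plain}[X]{}
\newtheorem{example}[X]{Example}
\newtheorem{remark}[X]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\Fal}{\mathbb{F}_p^{\mathrm{al}}}

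\begin{document}

\title{Nonconjugate Shimura varieties with the same \'etale homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjugating a Shimura variety permutes the real factors of its group through a Galois group. We show that, for groups of abelian type with a compact factor, \emph{every} permutation of the real factors can be made without changing the \'etale homotopy type. We also classify Hilbert--Siegel varieties over fields of degree at least $3$ up to \'etale homotopy equivalence. In particular, their \'etale homotopy type over $\C$ determines the totally real field, although their \'etale fundamental group does not.
\end{abstract}

Let $V$ be a smooth complex algebraic variety. A conjugate of $V$ by an automorphism of $\C$ need not be homotopy equivalent to $V$ \cite{se}, but it has the same \'etale homotopy type, this being the profinite completion of the homotopy type of $V^{\mathrm{an}}$ \cite{am}. Milne and Suh \cite{ms} described the conjugates of a connected Shimura variety attached to a group over a totally real field $F$, and showed that their fundamental groups are often distinct. It is natural to ask whether conjugation accounts for all coincidences between the \'etale homotopy types of such varieties.

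For the \'etale fundamental group alone the answer is known to be no. Under the congruence subgroup property that group sees only the finite ad\`eles of $F$, and so it does not even determine $F$ (see \cite{aka,kk}, and \cite{in} for the related failure of anabelian geometry). But these varieties have higher \'etale homotopy groups, and, as in \cite{ss}, one may hope that the full homotopy type remembers more. We shall find that it lies strictly between the fundamental group and the conjugacy class. The symmetries that appear are those of the plectic Galois group $\Aut_F(F\otimes_\Q\Qal)$ of Nekov\'a\v r and Scholl \cite{ns}, in place of those of its subgroup $\Gal(\Qal/\Q)$.

In the first section we realize an arbitrary permutation of the real primes by an \'etale homotopy equivalence (Theorem \ref{t1}). The equivalence is a limit of purely inseparable maps in infinitely many characteristics. In the second we determine exactly when two Hilbert--Siegel varieties are equivalent (Theorem \ref{t2}). The third contains examples.

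The maps in characteristic $p$ are not new in kind. Those of \S1 are variants of the morphisms between reductions of different Shimura varieties found by Helm \cite{he} and Tian and Xiao \cite{tx}, and much generalized in \cite{xz,hs}. Those of \S2 are the usual partial Frobenius maps, as in \cite{ne}. The action of the plectic group on connected components is studied in \cite{le}, and that of its local analogues on cohomology in \cite{lh,dhkz}. I have not found the consequences for homotopy types in characteristic zero, or the converse in \S2, in the literature.

We write $H_*$ for the Weil restriction to $\Q$ of an $F$-group $H$, and $H_v$ for $H\otimes_FF_v$. The symbol $\approx$ denotes an isomorphism, $^+$ an identity component, $\A_F^\infty$ the finite ad\`eles, and $\Qal$ the algebraic closure of $\Q$ in $\C$.

\section{Permutation of the real primes}

\begin{plain}\label{p0}
Call a pointed connected CW complex $T$ \emph{$\pi$-finite} if its homotopy groups are finite and almost all trivial. For a smooth connected complex variety $V$, the set $[V,T]$ of pointed homotopy classes of maps $V^{\mathrm{an}}\to T$ is finite. We say that $V$ and $V'$ \emph{have the same \'etale homotopy type}, and write $V\sim V'$, if the functors $[V,-]$ and $[V',-]$ on $\pi$-finite spaces are isomorphic. Equivalently, the profinite completions have isomorphic Postnikov towers.

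An equivalence induces an isomorphism of \'etale fundamental groups. It also induces equivalences between corresponding finite \'etale coverings, and natural isomorphisms between the cohomology groups of corresponding finite or $\ell$-adic local systems \cite[\S\S3--4]{am}.
\end{plain}

\begin{plain}\label{p1}
Let $F$ be a totally real number field and $H$ a simply connected, absolutely almost simple group over $F$. We assume that $H_*(\R)$ is noncompact and that its symmetric space $X=\prod_{v\mid\infty}X_v$ is hermitian. Here $X_v$ is a point if $H_v$ is compact. We say that $H$ is \emph{of abelian type} if it is so in the sense of \cite[2.3]{de}. This covers all groups of types $A$, $B$, $C$, and the groups of type $D_n$, $n\geq5$, whose noncompact real factors are mutually isomorphic.
\end{plain}

\begin{theorem}\label{t1}
Let $H$ be of abelian type and compact at some real prime, and let $\pi$ be any permutation of the real primes of $F$. There exists a group $H'$ over $F$ with
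\[
H'_v\approx H_{\pi(v)}\quad(v\text{ real}),\qquad H'_v\approx H_v\quad(v\text{ finite}),
\]
having the following property. For every sufficiently small arithmetic subgroup $\Gamma$ of $H(F)$, there is a torsion-free arithmetic subgroup $\Gamma'$ of $H'(F)$ such that
\[
\Gamma\backslash X\sim\Gamma'\backslash X',
\]
where $X'$ is the symmetric space of $H'_*(\R)$.
\end{theorem}

``Sufficiently small'' means contained in a fixed torsion-free arithmetic subgroup; $\Gamma$ need not be a congruence subgroup. For permutations of the form $v\mapsto\tau\circ v$ with $\tau\in\Aut(\C)$, the statement follows from \cite[Theorem 1.3]{ms}. If $F$ is Galois of degree $d$, these are only $d$ of the $d!$ permutations.

\begin{example}\label{x1}
Let $B$ and $B'$ be quaternion algebras over $F$ that have the same invariants at the finite primes and are split at the same positive number of real primes. The theorem shows that the connected Shimura varieties of $B$ and $B'$ have finite \'etale coverings with the same \'etale homotopy type. These coverings have isomorphic \'etale fundamental groups, and isomorphic integral cohomology groups, torsion included. No congruence subgroup property is used.
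\end{example}

The rest of the section is devoted to the proof.

\subsection{Preliminary remarks}

\begin{plain}\label{p2}
Let $S$ be an integral scheme of finite type over $\Z$, and let $\mathcal V\to S$ be the complement of a relative normal crossings divisor in a smooth proper $S$-scheme. Suppose that the connected variety $V$ is the fibre at a complex point lying over the generic point. We call a geometric fibre of characteristic $p$ a \emph{good reduction} of $V$. It has the same prime-to-$p$ \'etale homotopy type as $V$; see \cite[\S12]{am} for the proper case and \cite{fr} in general. By resolution of singularities, any model of a smooth variety has this form over a dense open subset of its base.
\end{plain}

\begin{lemma}\label{l1}
Suppose that, for infinitely many $p$, there is a universal homeomorphism from a good reduction of $V$ in characteristic $p$ to one of $V'$. Then $V\sim V'$.
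\end{lemma}

\begin{proof}
A universal homeomorphism identifies the \'etale sites. For each such $p$, a choice of base points and paths therefore gives bijections $\beta_{p,T}\colon[V,T]\to[V',T]$, natural in those $\pi$-finite $T$ whose homotopy groups have order prime to $p$. Choose a nonprincipal ultrafilter on the set of these $p$. For fixed $T$, the bijection $\beta_{p,T}$ is defined for almost all $p$ and ranges over a finite set, so it has a limit $\beta_T$. Naturality with respect to a given map $T\to T_1$ holds for almost all $p$, and hence in the limit.
\end{proof}

\begin{plain}\label{p3}
Let $E/F$ be a totally imaginary quadratic extension, $W$ a hermitian space over $E$, and $X_W$ the symmetric domain of $\SU(W)_*(\R)$. Let $H\to\SU(W)$ be an $F$-homomorphism with finite kernel. We call $(H,W)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $X$ embeds equivariantly in $X_W$ as a totally geodesic complex submanifold;
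\item[(b)] $W$ is definite at every real prime where $H$ is compact;
\item[(c)] $W\otimes_E\Qal$ is a sum of copies of one standard representation (types $A$, $C$), of spin representations (type $B$), or either of half-spin representations or of vector representations (type $D$).
\end{enumerate}
Every $H$ of abelian type belongs to an admissible pair; compare \cite[2.3.7--2.3.10]{de}. In type $A_n$, $n\geq2$, the group $H$ is the special unitary group of a central simple algebra over some $E$, and we let $W$ be that algebra. In the other types we take any $E$ and put $W=W_0\otimes_FE$, where $W_0$ is a representation over $F$ whose constituents are the symplectic ones in Satake's classification \cite{sa}. At each real prime there is an invariant hermitian form with the required properties. These are open conditions, so weak approximation in the $F$-space of invariant forms gives a global one.

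Under (a) and (c), a noncompact $H_v$ is determined by the Dynkin type, the kind of representation, and the signature of $W$ at $v$. Indeed, $k$ copies of the standard representation of $\SU(a,b)$ give signature $(ka,kb)$, up to order. Types $B$, $C$ and $D_4$ have only one noncompact hermitian form. In type $D_n$, $n\geq5$, half-spin representations occur only for $\SO(2n-2,2)$, and vector representations only for $\SO^*(2n)$ \cite{sa}.
\end{plain}

\begin{plain}\label{p4}
Fix an admissible pair and an integer $N\geq3$. After choosing an $\mathcal O_E$-lattice in $W$, we can regard $X_W$ as parametrizing polarized abelian varieties with an action of $\mathcal O_E$. Let $\mathcal M$ be the moduli scheme of abelian schemes of this dimension, equipped with a polarization of this degree, a level $N$ structure, and an action of $\mathcal O_E$ on which the Rosati involution is complex conjugation. We impose no condition on the Lie algebra.

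The scheme $\mathcal M$ is finite and unramified over a Siegel moduli scheme. After inverting finitely many primes, we embed it in a projective space by a power of the Hodge bundle $\det\omega$. Each component of $\mathcal M(\C)$ is $\Delta\backslash X_{W'}$ for some hermitian space $W'$ and some arithmetic group $\Delta$ acting freely.

In the component given by $W$, let $\Gamma\subset\Delta$ be the stabilizer of $X$, and put $V=\Gamma\backslash X$. Assume that $H$ is compact at some real prime, so that it is anisotropic. Then $\Gamma$ contains the image of an arithmetic subgroup of $H(F)$ with finite index, and $V$ is smooth and projective. The map $V\to\mathcal M_\C$ is finite. It is birational onto its image, because the other translates of $X$ meet $X$ in smaller dimension.
\end{plain}

\subsection{Modification of abelian varieties}

Keep the notation of (\ref{p4}). Let $v$ and $w$ be real primes with $H_v$ noncompact and $H_w$ compact. Put $m=\dim X$ and $m_v=\dim X_v$.

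Spread out $V$ and its abelian scheme $A$ over a localization of $\mathcal O_L$, where $L\subset\C$ is a sufficiently large finite Galois extension of $\Q$. Then $\Lie A=\bigoplus_\sigma\Lie(A)_\sigma$, with $\sigma$ running over $\Hom(E,L)$. Choose $\tau$ above $v$, and let $r$ be the rank of $\Lie(A)_\tau$. Since $W$ is definite at $w$, there is a $\tau_0$ above $w$ with $\Lie(A)_{\tau_0}=0$. Choose $\gamma\in\Gal(L/\Q)$ with $\gamma\tau=\tau_0$.

By the Chebotarev theorem, infinitely many $p$ lie below a prime of $L$ with Frobenius element $\gamma$. Take such a $p$, sufficiently large, and let $V_p$ be the corresponding fibre over $\Fal$. In this subsection $A$ denotes the abelian scheme over $V_p$.

\subsubsection{The construction}

The $p$th power operation maps $\Lie(A)_\tau$ into $\Lie(A)_{\gamma\tau}=0$. Hence $\Lie(A)_\tau$ is the Lie algebra of an $\mathcal O_E$-stable finite flat subgroup scheme $C$ of height one \cite[VII$_{\mathrm A}$, \S7]{sga3}. Put $A_1=A/C$.

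At a geometric point, let $M=\bigoplus M_\sigma$ be the covariant Dieudonn\'e module of $A$, so that
\begin{equation}\label{e1}
\Lie(A)_\sigma=M_\sigma/\mathsf VM_{\gamma\sigma}.
\end{equation}
The polarization puts $M_\sigma$ and $M_{\bar\sigma}$ in duality. The module of $A_1$ is obtained from $M$ by enlarging $M_{\tau_0}$ to $\mathsf V^{-1}M_\tau$.

Let $A_2\to A$ be the $p$-power isogeny that is dual to $A\to A_1$ on $p$-divisible groups. Its module differs from $M$ only in the component $\bar\tau_0=\gamma\bar\tau$. Because $v\neq w$, this index is none of $\tau,\gamma\tau,\gamma^2\tau$. By (\ref{e1}), we have $\Lie(A_2)_\tau=\Lie(A)_\tau$ and $\Lie(A_2)_{\tau_0}=0$. We can therefore repeat the first step, obtaining a subgroup $C'\subset A_2$, and we put
\[
A'=A_2/C'.
\]

The module $M'$ of $A'$ has $M'_{\tau_0}=\mathsf V^{-1}M_\tau$, has the dual lattice in the component $\bar\tau_0$, and agrees with $M$ elsewhere. It is self-dual. Thus the polarization of $A$ transports to a polarization of $A'$ of the same degree, first at the generic point and then, by normality, over $V_p$ \cite[I.2.7]{fc}. The level structure also transports, and we obtain a morphism
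\[
f_p\colon V_p\longrightarrow\mathcal M_{\Fal}.
\]
By (\ref{e1}), the bundle $\Lie(A')_\tau$ is zero, $\Lie(A')_{\tau_0}$ has rank $r$, and nothing changes away from $v$ and $w$. So the signatures at $v$ and $w$ have been exchanged.

We can recover $M$ from $M'$, since $M_{\tau_0}=\mathsf VM'_{\gamma\tau_0}$ and $M_{\bar\tau_0}$ is its dual. Hence $f_p$ identifies the same geometric points as the original map $V_p\to\mathcal M_{\Fal}$. It follows that $f_p$ is finite, and generically purely inseparable onto its image. We denote this image, with its reduced structure, by $Z_p$.

\subsubsection{Study of the degree}

\begin{lemma}\label{l2}
The degree of $Z_p$ is bounded independently of $p$.
\end{lemma}

\begin{proof}
Let $\omega_\sigma$ denote the dual of $\Lie(A)_\sigma$. The isogeny with kernel $C$ gives an exact sequence
\[
0\to\mathrm{Frob}^*\omega_\tau\to\omega_{A_1}\to\omega_A\to\omega_\tau\to0,
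\]
and there is a similar sequence for $C'$. Dual abelian schemes have the same Hodge line bundle, because $\det H^1_{\mathrm{dR}}$ is trivial. Therefore
\[
c_1(\omega_{A'})=c_1(\omega_A)+2(p-1)c_1(\omega_\tau).
\]
Over $\C$, the class $c_1(\omega_\tau)$ is represented by a form coming from the factor $X_v$, so its $(m_v+1)$st power vanishes. Intersection numbers are preserved by specialization, and so
\begin{equation}\label{e2}
c_1(\omega_{A'})^m=O(p^{m_v}).
\end{equation}

We now bound the degree of $f_p$ from below. The kernel of $df_p$ is that of the Kodaira--Spencer map of $A'$. This map is the sum of its $\sigma$-components, which we consider in turn.

Above $v$ they vanish, because the Hodge filtration there is trivial. For $\sigma=\tau_0$, consider the horizontal map $H^1_{\mathrm{dR}}(A')_{\tau_0}\to H^1_{\mathrm{dR}}(A_2)_{\tau_0}$. Its kernel has constant rank $r$. It contains $\omega_{A',\tau_0}$, because $\omega_{A_2,\tau_0}=0$, and so it equals $\omega_{A',\tau_0}$. Thus the Hodge filtration is horizontal at $\tau_0$, and by duality at $\bar\tau_0$, and the components above $w$ vanish too.

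For the remaining $\sigma$, our isogenies identify the filtered bundles with connection attached to $A$ and $A'$. Over $\C$ these components vanish on the tangent spaces to $X_v$. Their sum therefore has rank at most $m-m_v$, and this bound persists modulo $p$.

Thus $\Omega^1_{V_p/Z_p}$ has generic rank at least $m_v$, and $V_p\to Z_p$ has degree at least $p^{m_v}$. The lemma follows from (\ref{e2}) and the projection formula.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proposition}\label{pr1}
Let $\pi$ be the transposition of $v$ and $w$. There is an admissible pair $(H',W')$, with $H'$ having the local forms stated in Theorem \ref{t1}, and a variety $V'$ attached to it as in (\ref{p4}), such that $V\sim V'$.
\end{proposition}

\begin{proof}
\emph{Passage to characteristic zero.} Integral subschemes of bounded degree in a fixed projective space have only finitely many Hilbert polynomials, all characteristics being taken together \cite[XIII, 6.11]{sga6}. By Lemma \ref{l2}, the $Z_p$ define points $s_p$ of a Hilbert scheme of finite type over $\mathcal O_L$. Choose a minimal closed subset $S$ containing infinitely many $s_p$, and discard the other $p$. Then $S$ is irreducible and dominates $\operatorname{Spec}\Z$, and each dense open subset of it contains almost all the $s_p$.

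Embed the function field of $S$ in $\C$ over $L$. The corresponding fibre is an integral projective subvariety $Z\subset\mathcal M_\C$ of dimension $m$. It lies in a component $\Delta'\backslash X_{W'}$, where the signature of $W'$ at a real prime $u$ is that of $W$ at $\pi(u)$.

\emph{The monodromy.} Fix an integer $n$. For almost all $p$, the monodromy groups on $n$-torsion over the function fields of
\[
V,\quad V_p,\quad Z_p,\quad Z
\]
are conjugate as groups of $\mathcal O_E$-linear automorphisms. For the first two, and for the last two, this is the generic constancy of the geometric irreducible components of the torsor of level structures. For the middle two, it holds because $A[n]\approx A'[n]$ and the extension of function fields is purely inseparable. By compactness, the $\ell$-adic monodromy groups of $V$ and of the smooth locus of $Z$ are $E\otimes\Q_\ell$-linearly conjugate for every $\ell$.

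By Borel density, the connected algebraic monodromy group of $V$ is the image of $H_*$. Let $G'\subset\GL_E(W')$ be that of the smooth locus of $Z$, a group over $\Q$. It is semisimple, and its Lie algebra is an $F$-subspace of $\End_E(W')$, because both statements hold over $\Q_\ell$. Hence $G'$ is the image of $H'_*$ for a simply connected $F$-group $H'\to\SU(W')$. At each finite prime, $H'$ with its representation is isomorphic to $H$ with its representation. In particular, (\ref{p3})(c) holds for $(H',W')$.

\emph{Identification of $Z$.} By the theorems of Deligne and Andr\'e, $G'$ is normal in the generic Mumford--Tate group, and $Z$ lies in the image of a single $G'(\R)^+$-orbit $X'\subset X_{W'}$. This orbit is a totally geodesic complex submanifold, isomorphic to the symmetric space of $G'(\R)$; see \cite{an} and \cite[\S3]{mo}.

Suppose that $H'_u$ is noncompact. Then $W'$ is indefinite at $u$, so $W$ is indefinite at $\pi(u)$, and $H_{\pi(u)}$ is noncompact by (b). The last paragraph of (\ref{p3}) now gives $H'_u\approx H_{\pi(u)}$. Consequently
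\[
m=\dim Z\leq\sum_u\dim X'_u\leq\sum_u\dim X_{\pi(u)}=m.
\]
Equality forces $H'_u\approx H_{\pi(u)}$ for all $u$, so $(H',W')$ is admissible. It also shows that $Z$ is the whole image of $X'$. By (\ref{p4}), the normalization of $Z$ is the smooth variety $V'=\Gamma'\backslash X'$, where $\Gamma'$ is the stabilizer of $X'$ in $\Delta'$.

\emph{Conclusion.} Spread out $V'\to Z$ over a finite covering of a dense open subset of $S$. For almost all $p$, this exhibits the normalization $V'_p$ of $Z_p$ as a good reduction of $V'$. The map $f_p$ lifts to a finite surjective morphism $V_p\to V'_p$ of normal varieties that is purely inseparable on function fields. Such a morphism is a universal homeomorphism, and Lemma \ref{l1} applies.
\end{proof}

To prove the theorem, mark one compact real factor of $H$. The proposition allows us to exchange it with any noncompact factor, and exchanging it with another compact factor changes nothing. The new pair is admissible, so the operation can be repeated. The transpositions involving one marked letter generate the symmetric group, and so we can reach every arrangement of the factors.

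At each step the two commensurability classes contain equivalent varieties. Since equivalences pass to finite \'etale coverings, the same is true of the first class and the last. After passing to further coverings, both fundamental groups are torsion-free arithmetic subgroups of the simply connected groups. Their subgroups of finite index then correspond as in (\ref{p0}). \qed

\begin{remark}
The proof needs a compact prime to move the other factors through, and it needs a family of abelian varieties. I do not know whether the theorem holds without these hypotheses. Nor do we construct an action of the plectic group, because our equivalences depend on an ultrafilter.
\end{remark}

\section{Hilbert--Siegel varieties}

\begin{plain}\label{p5}
Let $F$ be totally real of degree $d\geq3$, let $H=\Sp_{2g}$ over $F$ with $g\geq1$, and let $X$ be the product of $d$ Siegel half-spaces. For a compact open subgroup $K$ of $H(\A_F^\infty)$, put
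\[
\Gamma_K=H(F)\cap K,\qquad V(K)=\Gamma_K\backslash X.
\]
We call $K$ a \emph{level} if it contains the centre $\prod_v\{\pm1\}$ of $H(\A_F^\infty)$ and $\Gamma_K/\{\pm1\}$ is torsion-free. Primed letters refer to a second set of such data.
\end{plain}

\begin{theorem}\label{t2}
Let $K$ and $K'$ be levels. Then $V(K)\sim V(K')$ if and only if $g=g'$ and
\[
K'=h\,j(K)\,h^{-1}
\]
for some isomorphism of fields $j\colon F\to F'$ and some $h\in\GSp_{2g}(\A_{F'}^\infty)$.
\end{theorem}

\begin{remark}
Let $\nu$ denote the similitude character. The variety $V(hKh^{-1})$ depends only on the image of $\nu(h)$ in $\Gal(F^{\mathrm{ab}}/F)$ under the Artin map. The plectic group, which is isomorphic to $\Gal(\Qal/F)\wr S_d$, maps onto this group. Its subgroup $\Gal(\Qal/\Q)$ maps onto only the image of the transfer. Thus the theorem says that the varieties equivalent to $V(K)$ are its plectic conjugates; compare \cite{le}.
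\end{remark}

\subsection{Partial Frobenius maps}

We prove that the condition is sufficient. We may assume that $j$ is the identity.

Choose a $K$-stable lattice. Let $U\subset\GSp_{2g}(\A_F^\infty)$ be a small principal congruence subgroup for this lattice, so that $K_1=U\cap H(\A_F^\infty)$ is a neat normal subgroup of $K$. Then $U$ normalizes $K$ and acts trivially on $K/K_1$.

The quotient of $(\A_F^\infty)^\times$ by $\nu(U)$ and the totally positive elements of $F$ is a ray class group, or a quotient of one. Hence there are infinitely many primes $\mathfrak p$ of degree one for which
\begin{equation}\label{e3}
c=\varpi_{\mathfrak p}\,\nu(hu)
\end{equation}
for some totally positive $c\in F$ and some $u\in U$, where $\varpi_{\mathfrak p}$ is a uniformizer at $\mathfrak p$. Let $p$ be the residue characteristic, which we take large. Replacing $h$ by $hu$ changes neither $K'$ nor $K_1'=hK_1h^{-1}$, so we assume that $u=1$.

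Fix a place of $\Qal$ above $p$, and trivialize the roots of unity using $\Qal\subset\C$. The standard moduli scheme \cite[\S5]{ko} gives a reduction $V(K_1)_p$ that classifies, up to prime-to-$p$ isogeny, the triples $(A,\lambda,\eta K_1^p)$ in which
\begin{itemize}
\item $A$ is an abelian scheme of dimension $gd$ with an action of $\mathcal O_F$ satisfying the determinant condition;
\item $\lambda$ is an $\mathcal O_F$-linear prime-to-$p$ quasi-polarization;
\item $\eta$ is a symplectic isomorphism from $(\A_F^{\infty,p})^{2g}$ to the rational prime-to-$p$ Tate module.
\end{itemize}
Here $\lambda$ and the pairing are to be preserved exactly, and not merely up to a scalar. By strong approximation, the complex fibre of this moduli problem is $V(K_1)$. As $p$ varies, the schemes $V(K_1)_p$ are fibres of one scheme of finite type over a ring of algebraic integers, and so almost all of them are good reductions. The same holds for $K_1'$, and for the quotients by $K/K_1$ and $K'/K_1'$.

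Let $\varphi\colon A\to A'$ be the quotient by the $\mathfrak p$-part of the kernel of Frobenius. This subgroup is maximal isotropic in $A[\mathfrak p]$. By (\ref{e3}), the element $c$ has valuation one at $\mathfrak p$ and zero at the other primes above $p$. The equation $\varphi^*\lambda'=c\lambda$ therefore defines a prime-to-$p$ quasi-polarization of $A'$. Away from $p$ we have $c=\nu(h)$, and so $\eta'=\varphi\circ\eta\circ h^{-1}$ is symplectic. Finally, $A'[\mathfrak p^\infty]=A[\mathfrak p^\infty]^{(p)}$ and $F_{\mathfrak p}=\Q_p$, so the determinant condition is preserved.

We have defined a morphism $V(K_1)_p\to V(K'_1)_p$. Over a perfect base, the Frobenius twist of a $p$-divisible group can be undone uniquely, and with it the whole construction. The morphism thus induces an isomorphism on perfections, and so it is a universal homeomorphism. It is equivariant for $K/K_1\approx K'/K'_1$. On passing to the quotients and applying Lemma \ref{l1}, we find that $V(K)\sim V(K')$.

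\subsection{Counting cusps}

By a \emph{cusp} of $V(K)$ we mean a $\Gamma_K$-conjugacy class of Borel subgroups of $H$. Let $\mathcal L$ be the rational representation of $H_*$ whose complexification is the tensor product, over all real primes, of the irreducible representations of highest weight $(2g,2g-2,\ldots,2)$. It is self-dual and trivial on the centre, and its highest weight is regular.

We use the following vanishing theorem of Li and Schwermer \cite{ls}. Let $G$ be a semisimple $\Q$-group, with maximal compact subgroup $K_\infty\subset G(\R)$. For a representation with regular highest weight, the cohomology of an arithmetic subgroup vanishes in degrees below
\[
q_0(G)=\tfrac12\bigl(\dim G(\R)/K_\infty-\operatorname{rk}G+\operatorname{rk}K_\infty\bigr).
\]
The values of $q_0$ for $\SL_n(\R)$ and $\Sp_{2n}(\R)$ are $\lfloor n^2/4\rfloor$ and $n(n+1)/2$. In each case $q_0$ is at least the rank.

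\begin{lemma}\label{l3}
If $-1\in K$ and $\Gamma_K/\{\pm1\}$ is torsion-free, then the number of cusps of $V(K)$ equals $\dim H_c^g(V(K),\mathcal L)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_K$. Since $q_0(H_*)>g$, the group in question equals $H^{g-1}(\partial,\mathcal L)$, where $\partial$ is the Borel--Serre boundary. The action on the Tits building gives a spectral sequence
\[
E_1^{a,b}=\bigoplus_PH^b(\Gamma\cap P,\mathcal L)\Longrightarrow H^{a+b}(\partial,\mathcal L).
\]
Here $P$ runs over the classes of proper parabolic subgroups whose Levi factor has semisimple rank $k=g-1-a$.

Suppose that $k\geq1$. Let $N$ be the unipotent radical of $P$, and let $M$ be the derived group of a Levi factor. By the theorems of van Est and Kostant, $H^*(\Gamma\cap N,\mathcal L_\C)$ is a sum of representations of $M_*$ with highest weights $x(\mu+\rho)-\rho$, where $\mu$ is the highest weight of $\mathcal L$ and $x$ is a Kostant representative. These weights are regular: for a simple root $\alpha$ of $M_*$, the root $x^{-1}\alpha$ is positive, and so $\langle\mu+\rho,x^{-1}\alpha^\vee\rangle\geq2$. The vanishing theorem and the Hochschild--Serre spectral sequence give $H^b(\Gamma\cap P,\mathcal L)=0$ for $b<dk$, and in particular for $b\leq k$.

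Hence the only term of total degree at most $g-1$ is $E_1^{g-1,0}$, the sum of the spaces $\mathcal L^{\Gamma\cap B}$ over the cusps $B$. Each of these is the highest weight line. Indeed, $\Gamma\cap B$ acts on that line through even powers of norms of units, and so acts trivially.
\end{proof}

\subsection{The closure of the units}

Let $\overline{U}_F$ be the closure of $\mathcal O_F^\times$ in $(\A_F^\infty)^\times$. The next lemma is a local-global principle of the kind studied by Schinzel, and it is proved in the usual way.

\begin{lemma}\label{l4}
If $t\in\overline U_F$ is a root of a nonzero polynomial with rational coefficients, then $t\in\mathcal O_F^\times$.
\end{lemma}

\begin{proof}
Let $L$ be a number field containing $F$ and the roots of the polynomial. Let $R\subset L^\times$ be the group generated by $\mathcal O_F^\times$ and the nonzero roots. Lift $t$ to an element $\hat t$ of the profinite completion $\widehat{\mathcal O_F^\times}\subset\widehat R$. Each $\sigma$ in $\mathcal G=\Gal(\Qal/L(\mu_\infty))$ defines a Kummer homomorphism $\kappa_\sigma\colon\widehat R\to\widehat\Z(1)$. By Kummer theory, the $\kappa_\sigma$ form an open subgroup of $\Hom(R,\widehat\Z(1))$ \cite[V, \S4]{la}.

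Given $\sigma$ and $n$, the Chebotarev theorem provides a prime $\mathfrak q$ of $L$ at which the elements of $R$ are units, and for which $\kappa_\sigma$ modulo $n$ is the $n$th power residue symbol. The component of $t$ in $L_{\mathfrak q}$ is one of the nonzero roots $a$, and so $\kappa_\sigma(\hat t/a)$ is trivial modulo $n$. As there are finitely many roots, some $a$ works for all $n$.

Thus $\mathcal G$ is the union of the finitely many closed subgroups $\{\sigma\mid\kappa_\sigma(\hat t/a)=1\}$. One of them is open, and for this one $\hat t/a$ is a torsion element. Therefore $\hat t\in R\cap\widehat{\mathcal O_F^\times}=\mathcal O_F^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

It remains to prove necessity. Suppose that $V(K)\sim V(K')$. Because $F$ has a real prime, the congruence kernel of $H$ is trivial \cite{bms,se2}. The equivalence therefore gives an isomorphism
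\[
\alpha\colon K/\{\pm1\}\longrightarrow K'/\{\pm1\}.
\]

We first show that $\alpha$ is ad\`elic; this step is the ad\`elic super-rigidity of \cite{kk}. For each $\ell$, the induced map $\Gamma_K\to H_*^{\prime\,\mathrm{ad}}(\Q_\ell)$ has Zariski-dense image. By Margulis's theorem \cite[Chapter VIII]{ma}, it extends to a surjective homomorphism of algebraic groups over $\Q_\ell$. By symmetry the two groups have the same dimension, so this homomorphism comes from an isomorphism $H_{*\Q_\ell}\to H'_{*\Q_\ell}$. Hence $g=g'$ and $d=d'$. Moreover, the isomorphism is given by an algebra isomorphism $j_\ell\colon F\otimes\Q_\ell\to F'\otimes\Q_\ell$ followed by conjugation by some $h_\ell\in\GSp_{2g}(F'\otimes\Q_\ell)$. For almost all $\ell$ it preserves the groups of integral points, and then $h_\ell$ can be chosen integral.

We obtain an isomorphism $j\colon\A_F^\infty\to\A_{F'}^\infty$ and an element $h$ such that $\alpha$ agrees with
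\[
\theta\colon k\mapsto h\,j(k)\,h^{-1}
\]
modulo the centre. Since $K$ and $K'$ contain the centres, $\theta(K)=K'$. The discrepancy between $\alpha$ and $\theta$ is a homomorphism to a group of exponent two. As $K$ is topologically finitely generated, it is trivial on an open subgroup $K_0$ containing $-1$. We have to prove that $j(F)=F'$.

Let $K_1$ be an open subgroup of $K_0$ containing $-1$. Then $V(K_1)\sim V(\theta K_1)$. Under this equivalence $\mathcal L\otimes\Q_\ell$ corresponds to $\mathcal L'\otimes\Q_\ell$, because we used the same weight at every embedding. By (\ref{p0}), Poincar\'e duality and Lemma \ref{l3}, the two varieties have the same number of cusps.

Now let $K_2$ be an open normal subgroup of $K_0$ containing $-1$. The finite group $K_0/K_2=\Gamma_{K_0}/\Gamma_{K_2}$ acts on the cusps of $V(K_2)$ and, through $\theta$, on those of $V(\theta K_2)$. We have just seen that every subgroup has the same number of orbits on the two sets. By Burnside's formula and induction over cyclic subgroups, every element has the same number of fixed points on the two sets.

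For $\varepsilon$ in a subgroup of finite index in $\mathcal O_F^\times$, the diagonal element
\[
\delta=\mathrm{diag}(\varepsilon,\ldots,\varepsilon,\varepsilon^{-1},\ldots,\varepsilon^{-1})
\]
lies in $\Gamma_{K_0}$ and fixes a cusp. Hence $\theta(\delta)$ is congruent modulo $\theta K_2$ to an element of $\Gamma_{K'}$ lying in a Borel subgroup. The eigenvalues of such an element are units of $F'$. Let $K_2$ shrink to $\{\pm1\}$. By compactness, the characteristic polynomial of $\theta(\delta)$ has the form $\prod_i(T-t_i)$ with $t_i\in\overline U_{F'}$.

This polynomial is also the image under $j$ of the characteristic polynomial of $\delta$, and so it divides a monic polynomial in $\Z[T]$. By Lemma \ref{l4}, the $t_i$ lie in $F'$. On taking traces, we find that
\[
j(\varepsilon+\varepsilon^{-1})\in F'.
\]

Finally we use the hypothesis $d\geq3$. It ensures that no equation $x_v=\pm x_w$ with $v\neq w$ holds identically on the hyperplane $\sum x_v=0$ in $\R^d$. By Dirichlet's unit theorem, we can therefore choose $\varepsilon$ so that the numbers $\log|v(\varepsilon)|$ have distinct absolute values. Then $\varepsilon+\varepsilon^{-1}$ has $d$ distinct conjugates, and so it generates $F$. Thus $j(F)\subset F'$, with equality because the degrees agree. \qed

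\begin{remark}
For a real quadratic field the proof of sufficiency is unchanged. However, $\varepsilon+\varepsilon^{-1}$ is rational when $\varepsilon$ has norm one, so the last step gives no information. I do not know whether necessity holds in that case.
\end{remark}

\section{The examples}

Conjugate varieties have the same \'etale homotopy type, and varieties with the same \'etale homotopy type have the same \'etale fundamental group. We show that neither implication can be reversed among connected Shimura varieties.

\subsection{Quaternionic Shimura surfaces}

Let $F$ be cyclic of degree $5$, and use the Galois action to number its real primes by $\Z/5\Z$. Let $B$ be a quaternion algebra whose set of split real primes is $\{0,1\}$. Example \ref{x1} gives projective surfaces $V\sim V'$, attached to $B$ and to an algebra $B'$ split at $\{0,2\}$.

By \cite[Example 1.4]{ms}, every conjugate of $V$ is attached to an algebra split at a set $\{i,i+1\}$. The automorphisms of $F$ preserve this family of sets, and $\{0,2\}$ is not in it. By super-rigidity \cite[Theorem 2.1]{ms}, the group $\pi_1(V'^{\,\mathrm{an}})$ is not isomorphic, or even commensurable, to the fundamental group of any conjugate of $V$.

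\subsection{Hilbert modular varieties}

Take $g=1$. For an ideal $\mathfrak n$, let $K(\mathfrak n)$ be the product of the centre with the principal congruence subgroup of level $\mathfrak n$. It is a level in the sense of (\ref{p5}) whenever $\mathfrak n$ is divisible by an odd unramified prime.

\subsubsection{Equivalent, but not conjugate}

Let $F$ have degree at least $3$ and even class number, and let $\ell$ be an odd prime unramified in $F$. Put $K=K(\ell\mathcal O_F)$ and $h=\mathrm{diag}(1,a)$, where the ideal class of the id\`ele $a$ is not a square. By Theorem \ref{t2}, we have $V(K)\sim V(hKh^{-1})$.

The group $K$ is stable under $\Aut(F)$, and its normalizer in $\GL_2(\A_F^\infty)$ is the product of $\GL_2(\widehat{\mathcal O}_F)$ with the centre. By super-rigidity, an isomorphism between the two topological fundamental groups would put $h$ in the product of $\GL_2(F)$ with this normalizer. Taking determinants shows that this is impossible. Since $V(K)$ has a model over $\Q$, the variety $V(hKh^{-1})$ is not homeomorphic to any of its conjugates.

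\subsubsection{The same fundamental group, but not equivalent}

Let $F$ be a totally real cubic field with no nontrivial automorphism. Let $\mathfrak l_1$ and $\mathfrak l_2$ be distinct primes above an odd prime that splits completely. Interchanging the completions at $\mathfrak l_1$ and $\mathfrak l_2$ shows that $V(K(\mathfrak l_1))$ and $V(K(\mathfrak l_2))$ have isomorphic \'etale fundamental groups. By Theorem \ref{t2}, their \'etale homotopy types are different. In the same way, nonisomorphic totally real fields with isomorphic ad\`ele rings give Hilbert modular varieties that are distinguished by their \'etale homotopy types but not by their \'etale fundamental groups.

\end{document}
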